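\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cB}{{\mathcal B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the operator renewal theorem
for dynamical systems with infinite measure}
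\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Melbourne \& Terhesiu on the
asymptotics of operator renewal sequences in infinite ergodic theory.
The hypotheses are the original ones, and so is the conclusion: convergence
in operator norm for every tail index $\beta\in(\frac12,1]$.

The proof consists of two lemmas and an application of the dominated
convergence theorem to the derivative of the generating function.
It treats $\beta=1$ together with $\beta<1$. It uses no perturbation theory
of eigenvalues, no singular Fourier integrals, and no scalar renewal theorem
or local limit theorem.

In addition, we recover the companion results for $\beta\le\frac12$ and the
application to interval maps with indifferent fixed points.
\end{abstract}

\paragraph{AMS Classification codes:} 37A40, 37A25, 60K05

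\section{Introduction}
\label{sec-intro}

The asymptotics of renewal sequences with infinite mean and regularly varying
tails were found by Garsia \& Lamperti~\cite{GL} for tail index
$\beta\in(\frac12,1)$, and by Erickson~\cite{Erickson} for $\beta=1$.
Renewal sequences of operators entered ergodic theory through the work of
Sarig~\cite{Sarig} and Gou\"ezel~\cite{G04} on finite measure systems.
Melbourne \& Terhesiu~\cite{MT12} joined the two subjects. Their main
theorem,~\cite[Theorem~2.1]{MT12}, describes the individual iterates of the
transfer operator for a large class of systems with infinite measure.
The purpose of this paper is to prove that theorem by a much shorter argument.

\vspace{-2ex}
\paragraph{Renewal sequences}
Consider a conservative measure preserving map $f$ of $(X,\mu)$, with transfer
operator $L$, and a set $Y$ with $\mu(Y)=1$ and first return time
$\varphi:Y\to\Z^+$. The positive operators $T_nv=1_YL^n(1_Yv)$ and
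$R_nv=1_YL^n(1_{\{\varphi=n\}}v)$ on $L^1(Y)$ obey the renewal equation
\begin{equation} \label{eq-renewal}
T_0=I,\qquad T_n=\sum_{j=1}^nT_{n-j}R_j,\quad n\ge1,
\end{equation}
so their generating functions satisfy $T(z)=(I-R(z))^{-1}$. Suppose that
$\mu(\varphi>n)=\ell(n)n^{-\beta}$ with $\ell$ slowly varying, and put
\[
m(n)=\begin{cases}\ell(n), & \beta<1\\
\sum_{j=1}^n\ell(j)/j, & \beta=1\end{cases},
\qquad
d_\beta=\begin{cases}\frac1\pi\sin\beta\pi, & \beta<1\\ 1, & \beta=1\end{cases}.
\]
The theorem, stated in full as Theorem~\ref{thm-conv} below, says that
$m(n)n^{1-\beta}T_nv\to d_\beta\int_Yv\,d\mu$ when $\beta\in(\frac12,1]$.

The proof in~\cite[Sections~3--6]{MT12} works on the unit circle, where $T$ is
singular, and has four parts.
\begin{itemize}
\item[(1)] The leading eigenvalue of $R(z)$ is expanded near $z=1$, following
Aaronson \& Denker~\cite{AD}.
\item[(2)] The $T_n$ are identified with the Fourier coefficients of
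$T(e^{i\theta})$.
\item[(3)] The Fourier integral is split in two, and the outer piece is
controlled by a half-period shift as in~\cite{GL}.
\item[(4)] For $\beta=1$, where $T(e^{i\theta})$ is not integrable, the
analysis is redone for its real part with finer estimates.
\end{itemize}
Melbourne \& Terhesiu later observed that part~(2) follows, for $\beta<1$, from
the asymptotics of $T(z)$ in the disk~\cite[Lemma~2.4]{MT13}. Their version for
flows~\cite{MT20} again rests on eigenvalue expansions and on the real part of
the boundary values. A second route, which reaches $\beta\le\frac12$ under
extra hypotheses, combines a stable local limit theorem with local large
deviation bounds; see Doney~\cite{Doney}, Gou\"ezel~\cite{G11} and Dolgopyat
\& N\'andori~\cite{DN}.

We instead recover $nT_n$ from the derivative
\[
T'(z)=T(z)R'(z)T(z)
\]
on the circle $|z|=e^{-1/n}$. Nothing is singular on this circle. After
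rescaling, the middle factor is bounded and each outer factor decays roughly
like $|t|^{-\beta}$. Hence the integral is dominated as soon as $2\beta>1$, and
parts~(2), (3) and~(4) are not needed. Part~(1) is replaced by a scalar Abelian
lemma and a few lines of algebra.

The ingredients have precedents. Differentiating a generating function to gain
a factor of $n$ is a familiar device, used for instance in~\cite{G04}.
Rescaling a contour at distance $1/n$ from a singularity is the basic step of
singularity analysis~\cite{FO}. The estimates in Section~\ref{sec-T} are known
in substance~\cite{MT12,MT13,MT20}, though we prove them from scratch. Our
contribution is the observation that these estimates alone suffice, together
with their short proofs.

\vspace{-2ex}
\paragraph{Maps with indifferent fixed points}
The principal application in~\cite{MT12} is to the AFN maps of
Zweim\"uller~\cite{Z98,Z00}, which include the Pomeau-Manneville maps.
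(Definitions, and the choice of $Y$, are in Section~\ref{sec-AFN}.)
Write $h$ for the invariant density and $X'$ for the interval with its
indifferent fixed points removed.

\begin{thm}[{cf.~\cite[Theorem~1.1]{MT12}}] \label{thm-AFN}
Let $f$ be a topologically mixing AFN map with $\mu(X)=\infty$ and
$\mu(\varphi>n)=\ell(n)n^{-\beta}$, $\beta\in(0,1]$.
\begin{itemize}
\item[(a)] If $\beta>\frac12$ and $vh$ is Riemann integrable, then
$m(n)n^{1-\beta}L^nv\to d_\beta\int_Xv\,d\mu$ uniformly on compact subsets
of $X'$.
\item[(b)] If $v\in L^1(\mu)$ is Riemann integrable, then at almost every point
the same limit holds as $n\to\infty$ outside a set of zero density (which may
depend on the point). For $v\ge0$, it is also the $\liminf$ of the full
sequence.
\item[(c)] If $\beta<\frac12$ and $vh$ is bounded and measurable, then
$L^nv=O(\ell(n)n^{-\beta})$ uniformly on compact subsets of $X'$.
\end{itemize}
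\end{thm}

Section~\ref{sec-ORT} sets out the hypotheses and results, and
Sections~\ref{sec-T} and~\ref{sec-conv} prove the main theorem. The rest of the
paper is not needed for that proof. Section~\ref{sec-small} treats
$\beta\le\frac12$, and Section~\ref{sec-AFN} deduces Theorem~\ref{thm-AFN} from
the known fact that AFN maps satisfy the hypotheses.

\vspace{-2ex}
\paragraph{Notation}
Both $A=O(b)$ and $A\ll b$ mean that $\|A\|/b$ is bounded. Limits of operators
are in norm. Pointwise statements about measurable functions hold off a null
set. We write $\D=\{|z|<1\}$ and $\HH=\{\Re w>0\}$.

\section{General framework}
\label{sec-ORT}

We keep the notation of the introduction and set $p_n=\mu(\varphi=n)$ and
$R(z)=\sum_{n\ge1}R_nz^n$. Then $R=R(1)$ is the transfer operator of the first
return map. The standing assumptions are those of~\cite{MT12}. First,
$\int_Y\varphi\,d\mu=\infty$ and $\mu(\varphi>n)=\ell(n)n^{-\beta}$ with $\ell$
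slowly varying and $\beta\in(0,1]$. Second, there is a Banach space
$\cB\subset L^\infty(Y)$ containing the constants, with
$|v|_\infty\le\|v\|$, on which the following hold.
\begin{itemize}
\item[(H1)] $\|R_n\|\le Cp_n$ for some constant $C$ and all $n\ge1$.
\item[(H2)] (i) $1$ is an isolated simple eigenvalue of $R$.

(ii) $I-R(z)$ is invertible for all $z\in\bar\D\setminus\{1\}$.
\end{itemize}
As usual, $\cB$ is complexified where necessary. The spectral projection
in (H2)(i) is $Pv=\int_Yv\,d\mu$.

\subsection{Asymptotics of $T_n$}

The three theorems below carry the same numbers as in~\cite{MT12}. The first is
the main one.

\begin{thm} \label{thm-conv}
For $\beta\in(\frac12,1]$, we have $m(n)n^{1-\beta}T_n\to d_\beta P$ in the
operator norm on $\cB$.
\end{thm}

Let $u_n$ be the scalar renewal sequence: $u_0=1$ and
$u_n=\sum_{j=1}^nu_{n-j}p_j$.

\begin{thm} \label{thm-bound}
\begin{itemize}
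\item[(a)] For $\beta=\frac12$,
$T_n\ll\ell(n)n^{-1/2}\int_{1/n}^\pi\ell(1/\theta)^{-2}\theta^{-1}\,d\theta$.
\item[(b)] For $\beta<\frac12$, $T_n\ll\ell(n)n^{-\beta}$.
\item[(c)] For $\beta<1$, $T_n-u_nP\ll\ell(n)n^{-\beta}$.
\end{itemize}
\end{thm}

In~\cite{MT12}, part~(c) is stated only on the kernel of $P$.

\begin{thm} \label{thm-liminf}
Let $v\in\cB$. For almost every $y\in Y$, we have
$m(n)n^{1-\beta}(T_nv)(y)\to d_\beta\int_Yv\,d\mu$ as $n\to\infty$ outside a set
$E_y\subset\N$ of zero density. For $v\ge0$, this limit is also the $\liminf$
of the full sequence.
\end{thm}

\subsection{Preliminaries}

The proof of Theorem~\ref{thm-conv} uses two textbook facts about regular
variation~\cite[Section~1.5]{BGT}.

\begin{prop} \label{prop-RV}
\begin{itemize}
\item[(a)] (Karamata) If $\ell$ is slowly varying, then so is
$\sum_{j\le x}\ell(j)/j$, and
$\sum_{j\le n}\ell(j)j^p\sim\ell(n)n^{p+1}/(p+1)$ for $p>-1$.
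\item[(b)] (Potter) Let $a$ be positive and continuous on $(0,\infty)$, and
regularly varying with index $\beta$. Given $\gamma<\beta$ and $x_0>0$, we have
$a(x)/a(y)\ll(x/y)^\gamma$ for $x_0\le x\le y$. \qed
\end{itemize}
\end{prop}

To handle all $\beta$ at once, define for $x>0$
\[
M(x)=\int_Y\min\{\varphi,x\}\,d\mu=\int_0^x\mu(\varphi>y)\,dy,
\qquad a(x)=\frac{x}{M(x)}.
\]
The function $M$ is increasing and concave, and $a\ge1$ is nondecreasing.
By Proposition~\ref{prop-RV}(a), $M(n)\sim m(n)n^{1-\beta}/(1-\beta)$ for
$\beta<1$, while $M(n)\sim m(n)$ for $\beta=1$. In both cases $M$ and $a$ are
regularly varying with indices $1-\beta$ and $\beta$. Since
$\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin\beta\pi$, Theorem~\ref{thm-conv} is
equivalent to
\begin{equation} \label{eq-goal}
M(n)T_n\to\kappa P,\qquad\text{where}\quad
\kappa=\frac{1}{\Gamma(\beta)\Gamma(2-\beta)}.
\end{equation}

By (H1) and (H2)(ii), $(I-R(z))^{-1}$ is analytic on $\D$ and continuous on
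$\bar\D\setminus\{1\}$. Its Taylor coefficients satisfy~\eqref{eq-renewal}, so
they are the $T_n$. For $w\in\HH$, put
\[
\hat R(w)=R(e^{-w}),\qquad
\hat T(w)=(I-\hat R(w))^{-1}=\sum_{j\ge0}T_je^{-jw},
\]
and $\psi(w)=\sum_{j\ge1}p_j(1-e^{-jw})$. Note that $\Re\psi>0$ on $\HH$.

\begin{prop} \label{prop-H1}
Let $w\in\HH$ and $\Delta(w)=R-\hat R(w)$. Then
\[
P\Delta(w)P=\psi(w)P,\qquad
\|\Delta(w)\|\le\frac{2C}{a(1/|w|)},\qquad
\|\hat R'(w)\|\le CM(1/\Re w).
\]
\end{prop}

\begin{proof}
The identity holds because $\int_YR_j1\,d\mu=p_j$. For the two estimates,
combine (H1) with $|1-e^{-jw}|\le2|w|\min\{j,1/|w|\}$ and
$|je^{-jw}|\le\min\{j,1/\Re w\}$ respectively.
\end{proof}

\subsection{Strategy of the proof of Theorem~\ref{thm-conv}}

Section~\ref{sec-T} shows that $\hat T(s/n)/a(n)$ is close to a multiple of
$s^{-\beta}P$. Since these functions are analytic, their derivatives are close
too. In Section~\ref{sec-conv}, we write $M(n)T_n$ as an integral of the
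derivative along $\Re s=1$ and pass to the limit.

\section{Asymptotics of $\hat T(w)$}
\label{sec-T}

In this section $\beta\in(0,1]$ is arbitrary.

\begin{lemma} \label{lem-psi}
As $x\to\infty$, $a(x)\psi(s/x)\to\Gamma(2-\beta)s^\beta$ uniformly on bounded
subsets of~$\HH$.
\end{lemma}

\begin{proof}
Let $M_x(y)=M(xy)/M(x)$. Since
$1-e^{-jw}=w^2\int_0^\infty e^{-wy}\min\{j,y\}\,dy$,
\[
a(x)\psi(s/x)=s^2\int_0^\infty e^{-sy}M_x(y)\,dy,
\quad\text{while}\quad
\Gamma(2-\beta)s^\beta=s^2\int_0^\infty e^{-sy}y^{1-\beta}\,dy.
\]
Let $N$ be positive, nondecreasing and concave on $(0,\infty)$, with right
derivative $N'$, and let $K>0$. Two integrations by parts give
\[
s^2\int_K^\infty e^{-sy}N(y)\,dy
=se^{-sK}N(K)+e^{-sK}N'(K)+\int_{(K,\infty)}e^{-sy}\,dN'(y).
\]
Each of the last two terms has modulus at most $N'(K)\le N(K)/K$. Applying this
to $M_x$ and to $y^{1-\beta}$, we find that
$|a(x)\psi(s/x)-\Gamma(2-\beta)s^\beta|$ is at most
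\[
|s|^2\int_0^K|M_x(y)-y^{1-\beta}|\,dy+|s|\,|M_x(K)-K^{1-\beta}|
+\frac{2(M_x(K)+K^{1-\beta})}{K}.
\]
As $x\to\infty$, $M_x(y)\to y^{1-\beta}$ pointwise and boundedly on $(0,K]$.
Hence this bound tends to $4K^{-\beta}$, uniformly for bounded $s$.
Now let $K\to\infty$.
\end{proof}

\begin{lemma} \label{lem-T}
\begin{itemize}
\item[(a)] $\hat T(w)=\psi(w)^{-1}P+O(1)$ as $w\to0$ in $\HH$.
\item[(b)] $\hat T(w)\ll a(1/|w|)$ for $0<\Re w\le1$, $|\Im w|\le\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $x=1/|w|$ and $s=w/|w|$ in Lemma~\ref{lem-psi} gives
\begin{equation} \label{eq-psi}
|\psi(w)|\sim\Gamma(2-\beta)/a(1/|w|)\quad\text{as $w\to0$ in $\HH$.}
\end{equation}
So $\psi\to0$, and $\Delta\ll|\psi|$ by Proposition~\ref{prop-H1}.
In particular, $A=I-\psi^{-1}\Delta P$ is bounded near $0$.

Put $D=\hat T-\psi^{-1}P$. Since $\Delta P=(I-\hat R)P$, we have $D=\hat TA$.
By (H2)(i), there is a bounded operator $S$ with $(I-R)S=I-P$.
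By Proposition~\ref{prop-H1}, $PA=0$, so $A=(I-R)SA$. Therefore
\[
D=\hat T(I-R)SA=(I-\hat T\Delta)SA=(I-\psi^{-1}P\Delta-D\Delta)SA.
\]
It follows that $\|D\|\ll1+|\psi|\,\|D\|$. As $\psi\to0$, this proves~(a).

Near $0$, part~(b) follows from (a) and~\eqref{eq-psi}. On the rest of the
rectangle, $e^{-w}$ stays away from $1$, so $\hat T$ is bounded, while $a\ge1$.
\end{proof}

\section{Convergence for $\beta\in(\frac12,1]$}
\label{sec-conv}

For $s\in\HH$, define
\[
G_n(s)=\frac{\hat T(s/n)}{a(n)},\qquad g(s)=\frac{s^{-\beta}}{\Gamma(2-\beta)}.
\]

\begin{prop} \label{prop-G}
Let $0<\gamma<\beta\le1$.
\begin{itemize}
\item[(a)] $G_n(s)\to g(s)P$ and $G_n'(s)\to g'(s)P$ for every $s\in\HH$.
\item[(b)] $G_n(s)\ll|s|^{-\gamma}$ and $\|G_n'(s)\|\le C\|G_n(s)\|^2$,
uniformly in $n\ge1$ and $s=1+it$ with $|t|\le\pi n$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemmas~\ref{lem-psi} and~\ref{lem-T}(a), $G_n\to gP$ uniformly on compact
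subsets of $\HH$. The derivatives converge by Cauchy's integral formula.

\noindent(b) Lemma~\ref{lem-T}(b) gives $G_n(s)\ll a(n/|s|)/a(n)$. Since
$\frac14\le n/|s|\le n$, this is $O(|s|^{-\gamma})$ by Potter's bound.
The identity $\hat T'=\hat T\hat R'\hat T$ rescales to
\[
G_n'(s)=G_n(s)\,\frac{\hat R'(s/n)}{M(n)}\,G_n(s),
\]
and the middle factor has norm at most $C$ by Proposition~\ref{prop-H1}.
\end{proof}

From now on, $s=1+it$ in all integrals with respect to $t$.

\begin{pfof}{Theorem~\ref{thm-conv}}
Multiply the absolutely convergent series
$G_n'(s)=-(na(n))^{-1}\sum_jjT_je^{-js/n}$ by $e^s$ and integrate over
$|t|\le\pi n$. Only the term $j=n$ survives, so
\begin{equation} \label{eq-inv}
M(n)T_n=-\frac1{2\pi}\int_{-\pi n}^{\pi n}G_n'(s)e^s\,dt.
\end{equation}
Choose $\gamma\in(\frac12,\beta)$. By Proposition~\ref{prop-G}(b), the integrand
is $O(|1+it|^{-2\gamma})$ uniformly in $n$, and this bound is integrable.
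By Proposition~\ref{prop-G}(a) and dominated convergence, $M(n)T_n$ converges
in norm to $P$ times
\begin{equation} \label{eq-const}
-\frac1{2\pi}\int_{-\infty}^\infty g'(s)e^s\,dt
=\frac{\kappa}{2\pi}\int_{-\infty}^\infty\Gamma(1+\beta)s^{-1-\beta}e^s\,dt
=\kappa.
\end{equation}
The last step is Fourier inversion, at $y=1$, of
$\Gamma(1+\beta)s^{-1-\beta}=\int_0^\infty e^{-sy}y^\beta\,dy$.
This proves~\eqref{eq-goal}.
\end{pfof}

\begin{rmk} \label{rmk-M}
The tail hypothesis entered the proof of~\eqref{eq-goal} only through regular
variation of $M$. For $\beta=1$ this is a weaker assumption than the one
in~\cite{MT12}. The scalar renewal theorem under this assumption is due to
Uchiyama~\cite{Uchiyama}. The arguments of the next section, when expressed in
terms of $M$ and $a$, also need only regular variation of $M$.
\end{rmk}

\section{Results for $\beta\in(0,\frac12]$}
\label{sec-small}

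Here we prove Theorems~\ref{thm-bound} and~\ref{thm-liminf}. The arguments do
not require $\beta\le\frac12$.

First we note that
\begin{equation} \label{eq-D}
D=\hat T-\psi^{-1}P\quad\text{is bounded on all of $\HH$.}
\end{equation}
By Lemma~\ref{lem-T}(a) and compactness, it is enough to check that
$\sum p_jz^j\ne1$ on $\bar\D\setminus\{1\}$. But equality forces $z^j=1$
whenever $p_j>0$. Then $R(z)=R$, contradicting (H2)(ii).

\begin{pfof}{Theorem~\ref{thm-bound}}
Write $w=\frac1n+i\theta$, so that~\eqref{eq-inv} reads
$nT_n=-\frac1{2\pi}\int_{-\pi}^\pi\hat T'(w)e^{nw}\,d\theta$.
By Proposition~\ref{prop-H1} and Lemma~\ref{lem-T}(b),
$\hat T'(w)\ll M(n)a(1/|w|)^2$. Since $|w|\ge\max\{\frac1n,|\theta|\}$ and
$a(n)\le2a(n/2)$,
\[
T_n\ll a(n)^{-1}\int_{1/n}^\pi a(1/\theta)^2\,d\theta.
\]
Parts (a) and (b) follow from $a(x)\sim(1-\beta)\ell(x)^{-1}x^\beta$.

The same inversion formula recovers $nu_n$ from $(1/\psi)'$. As
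$P\hat R'P=-\psi'P$,
\[
\hat T'-(1/\psi)'P=\hat T\hat R'\hat T-(\hat T-D)\hat R'(\hat T-D)
\ll M(n)a(1/|w|)
\]
by~\eqref{eq-D}. Hence $T_n-u_nP\ll a(n)^{-1}\int_0^\pi a(1/\theta)\,d\theta$.
The integral is finite for $\beta<1$, proving~(c).
\end{pfof}

For Theorem~\ref{thm-liminf} we follow the plan of~\cite{GL,MT12}: obtain a
lower bound by discarding orbits with few returns, and compare it with the
Ces\`aro averages. A smooth cutoff allows us to reuse Proposition~\ref{prop-G}.

\begin{prop} \label{prop-lower}
If $v\in\cB$ and $v\ge0$, then $\liminf M(n)T_nv\ge\kappa\int_Yv\,d\mu$ on $Y$.
\end{prop}

\begin{proof}
Fix $\gamma\in(0,\beta)$, an integer $k>1/\gamma$, and $\lambda>0$.
Put $\epsilon=\lambda/a(n)$. Since $\Re\psi>0$, the operator
$I+\epsilon\psi^{-1}P$ has the uniformly bounded inverse
$I-\epsilon(\psi+\epsilon)^{-1}P$. By~\eqref{eq-D}, $I+\epsilon\hat T$ also has
a uniformly bounded inverse on $\HH$ for large $n$. Define
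\[
W=\epsilon\hat T(I+\epsilon\hat T)^{-1}=\epsilon\{(1+\epsilon)I-\hat R\}^{-1},
\]
and let $V_n$ be the coefficient of $e^{-nw}$ in $\hat TW^k$.

For large $\Re w$, we have $\hat T=\sum_j\hat R^j$ and
$\hat TW^k=\sum_j\chi_j\hat R^j$. Here the $\chi_j$ are the partial sums of the
coefficients of the probability generating function
$r\mapsto\epsilon^k(1+\epsilon-r)^{-k}$. Thus $0\le\chi_j\le1$, and positivity
of the $R_i$ gives $T_nv\ge V_nv$.

Let $q=\lambda g/(1+\lambda g)$. By Proposition~\ref{prop-G} and dominated
convergence, with majorant $O(|s|^{-(k+1)\gamma})$,
\[
M(n)V_n=\frac1{2\pi}\int_{-\pi n}^{\pi n}
G_n\{\lambda G_n(I+\lambda G_n)^{-1}\}^ke^s\,dt\to\kappa_\lambda P,
\]
where, integrating by parts,
\[
\kappa_\lambda=\frac1{2\pi}\int_{-\infty}^\infty gq^ke^s\,dt
=-\frac1{2\pi}\int_{-\infty}^\infty g'q^k\{1+k(1-q)\}e^s\,dt.
\]
Since $\Re g>0$ we have $|q|\le1$, and $q\to1$ as $\lambda\to\infty$.
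Hence $\kappa_\lambda\to\kappa$ by dominated convergence and~\eqref{eq-const}.
\end{proof}

\begin{prop} \label{prop-density}
Let $b_n$ be a real sequence such that $\liminf M(n)b_n\ge B$ and
$a(N)^{-1}\sum_{n=1}^Nb_n\to B/\beta$. Then $M(n)b_n\to B$ outside a set of zero
density. In particular, $\liminf M(n)b_n=B$.
\end{prop}

\begin{proof}
Put $e_n=b_n-B/M(n)$. By Proposition~\ref{prop-RV}(a),
$\sum_{n=1}^N1/M(n)\sim a(N)/\beta$. So the hypotheses show that both $e_n$ and
its negative part have partial sums $o(a(N))$. Consequently
\[
\frac1N\sum_{n=1}^N\min\{1,M(n)|e_n|\}\le\frac1{a(N)}\sum_{n=1}^N|e_n|\to0.
\]
A bounded nonnegative sequence with Ces\`aro limit zero tends to zero outside a
set of zero density~\cite[p.~65]{Petersen}.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-liminf}}
A real $v$ is the difference of $v+\|v\|$ and $\|v\|$, so we may assume that
$v\ge0$. Karamata's Tauberian theorem~\cite[Theorem~1.7.1]{BGT} states that if
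$b_n\ge0$ and $a(N)^{-1}\sum_nb_ne^{-n/N}\to c$, then
$a(N)^{-1}\sum_{n\le N}b_n\to c/\Gamma(1+\beta)$.
Since $G_N(1)\to g(1)P$, it yields
\begin{equation} \label{eq-Cesaro}
\frac1{a(N)}\sum_{n=1}^NT_nv\to\frac\kappa\beta\int_Yv\,d\mu
\quad\text{pointwise on $Y$.}
\end{equation}
Now apply Propositions~\ref{prop-lower} and~\ref{prop-density}.
\end{pfof}

\section{AFN maps}
\label{sec-AFN}

An AFN map of $X=[0,1]$ is $C^2$ and strictly monotone on each member $Z$ of a
countable partition into intervals, with $f''/(f')^2$ bounded and only finitely
many distinct images $fZ$. Each $Z$ in a finite subfamily $\zeta$ has an
endpoint $x_Z$ that is fixed, with $f'(x_Z)=1$ and with $f'$ increasing as one
moves from $x_Z$ into $Z$. Outside any one-sided neighbourhoods of these points,
$\inf|f'|>1$. We assume that $f$ is topologically mixing.

Call $Y=X\setminus\bigcup_{Z\in\zeta}U_Z$ \emph{admissible} if
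\begin{itemize}
\item each $U_Z\subset Z$ is an interval with endpoint $x_Z$ and
$fU_Z\subset Z$;
\item $h|_Y$ has bounded variation and is bounded away from zero;
\item (H1) and (H2) hold with $\cB=BV(Y)$.
\end{itemize}
We quote the following facts, which come from~\cite{ADSZ,Rychlik,Z98,Z00} and
are assembled in~\cite[Section~11.3]{MT12}: the invariant measure $d\mu=h\,dx$
is conservative and ergodic, and Zweim\"uller's first return sets are admissible
and can be chosen with the $U_Z$ arbitrarily short. The tail hypothesis in
Theorem~\ref{thm-AFN} refers to one such set.

\begin{pfof}{Theorem~\ref{thm-AFN}}
Recall the standard identity $M(n)=\mu(\bigcup_{j=0}^{n-1}f^{-j}Y)$. Each
admissible set is covered by finitely many preimages of any other, so the
asymptotic class of $M$ does not depend on $Y$. Also, the statement
$M(n)T_nv\to\kappa\int v\,d\mu$ is unaffected by rescaling $\mu$.
By Remark~\ref{rmk-M}, we may therefore take the $U_Z$ as short as we wish.

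For each $Z\in\zeta$, some other branch $Z'$ has an image containing a
one-sided neighbourhood of $x_Z$ in $Z$. Otherwise, since there are finitely
many images, a short such neighbourhood $U$ would have $f^{-1}U$ equal to a
shorter subinterval of $U$, contrary to conservativity. So we can assume that
$U_Z=fJ_Z$ for an interval $J_Z\subset Z'$. We have $J_Z\subset Y$, because
$fU_{Z'}\subset Z'$ if $Z'\in\zeta$. Moreover $f'$ is bounded on $J_Z$, because
$f''/(f')^2$ is bounded.

Given $v=u/h$, define two functions supported in $Y$ by
\[
v_0=1_Yv,\qquad v_1=h^{-1}\sum_{Z\in\zeta}1_{J_Z}\,|f'|\,u\circ f.
\]
Then $v=v_0+Lv_1$, and so $1_YL^nv=T_nv_0+T_{n+1}v_1$.

If $u$ is Riemann integrable, then so are $v_0$ and $v_1$. Each lies between
two step functions with arbitrarily close integrals, so part~(a) follows
from~\eqref{eq-goal} and positivity of $T_n$. If $u$ is merely bounded, then
$|1_YL^nv|\ll T_n1+T_{n+1}1$, and Theorem~\ref{thm-bound}(b) gives part~(c).

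In part~(b), we may assume that $v\ge0$. Approximate $1_Yv$ from below by step
functions, apply Proposition~\ref{prop-lower}, and let the $U_Z$ shrink. This
gives $\liminf M(n)L^nv\ge\kappa\int_Xv\,d\mu$ almost everywhere.
By Hurewicz's ergodic theorem~\cite[Section~2.2]{Aaronson},
$\sum_{n\le N}L^nv\big/\sum_{n\le N}L^n1_Y\to\int_Xv\,d\mu/\mu(Y)$ almost
everywhere. Together with~\eqref{eq-Cesaro} for the function $1_Y$, this
supplies the second hypothesis of Proposition~\ref{prop-density}, and part~(b)
follows.
\end{pfof}

\begin{thebibliography}{99}

\bibitem{Aaronson} J.~Aaronson. \emph{An Introduction to Infinite Ergodic
Theory}. Math. Surveys and Monographs \textbf{50}, Amer. Math. Soc., 1997.

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of
stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.}
\textbf{1} (2001) 193--237.

\bibitem{ADSZ} J.~Aaronson, M.~Denker, O.~Sarig and R.~Zweim\"uller.
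Aperiodicity of cocycles and conditional local limit theorems.
\emph{Stoch. Dyn.} \textbf{4} (2004) 31--62.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular
Variation}. Cambridge Univ. Press, 1987.

\bibitem{DN} D.~Dolgopyat and P.~N\'andori. Infinite measure renewal theorem and
related results. arXiv:1709.04074.

\bibitem{Doney} R.~A.~Doney. One-sided local large deviation and renewal
theorems in the case of infinite mean. \emph{Probab. Theory Related Fields}
\textbf{107} (1997) 451--465.

\bibitem{Erickson} K.~B.~Erickson. Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.} \textbf{151} (1970) 263--291.

\bibitem{FO} P.~Flajolet and A.~Odlyzko. Singularity analysis of generating
functions. \emph{SIAM J. Discrete Math.} \textbf{3} (1990) 216--240.

\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite
mean. \emph{Comment. Math. Helv.} \textbf{37} (1962/63) 221--234.

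\bibitem{G04} S.~Gou\"ezel. Sharp polynomial estimates for the decay of
correlations. \emph{Israel J. Math.} \textbf{139} (2004) 29--65.

\bibitem{G11} S.~Gou\"ezel. Correlation asymptotics from large deviations in
dynamical systems with infinite measure. \emph{Colloq. Math.} \textbf{125}
(2011) 193--212.

\bibitem{MT12} I.~Melbourne and D.~Terhesiu. Operator renewal theory and mixing
rates for dynamical systems with infinite measure. \emph{Invent. Math.}
\textbf{189} (2012) 61--110. Corrected version: arXiv:1008.4113.

\bibitem{MT13} I.~Melbourne and D.~Terhesiu. First and higher order uniform dual
ergodic theorems for dynamical systems with infinite measure.
\emph{Israel J. Math.} \textbf{194} (2013) 793--830.

\bibitem{MT20} I.~Melbourne and D.~Terhesiu. Renewal theorems and mixing for non
Markov flows with infinite measure. arXiv:1701.08440.

\bibitem{Petersen} K.~Petersen. \emph{Ergodic Theory}. Cambridge Univ. Press,
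1983.

\bibitem{Rychlik} M.~Rychlik. Bounded variation and invariant measures.
\emph{Studia Math.} \textbf{76} (1983) 69--80.

\bibitem{Sarig} O.~Sarig. Subexponential decay of correlations.
\emph{Invent. Math.} \textbf{150} (2002) 629--653.

\bibitem{Uchiyama} K.~Uchiyama. A renewal theorem for relatively stable
variables. arXiv:1911.10889.

\bibitem{Z98} R.~Zweim\"uller. Ergodic structure and invariant densities of
non-Markovian interval maps with indifferent fixed points. \emph{Nonlinearity}
\textbf{11} (1998) 1263--1276.

\bibitem{Z00} R.~Zweim\"uller. Ergodic properties of infinite measure-preserving
interval maps with indifferent fixed points. \emph{Ergodic Theory Dynam.
Systems} \textbf{20} (2000) 1519--1549.

\end{thebibliography}

\end{document}
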